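\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Li}{\operatorname{Li}}

\numberwithin{equation}{section}

\title[Generalized $L$-functions and the zeta function]{A short proof of the Bringmann--Kane limit formula for generalized $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

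\begin{abstract}
In this paper, we give a short proof of a theorem of Bringmann and Kane, which recovers $\zeta(s)\zeta(s-1)$ from a modular family of generalized $L$-functions. The family is defined by one convergent integral, and its full asymptotic expansion at the cusp follows from one uniform estimate and Taylor's theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

By work of Riemann and Hecke, the completed $L$-function of a holomorphic modular form is a Mellin transform along the imaginary axis, and its functional equation reflects the inversion $\tau\mapsto-\frac1\tau$. For example, the weight two Eisenstein series $E_2$ gives rise to
\[
\Lambda(s):=-\frac{24}{(2\pi)^s}\Gamma(s)\zeta(s)\zeta(s-1).
\]
A modular form with a pole at a point $z$ of the upper half-plane $\HH$ has exponentially growing Fourier coefficients, so its Dirichlet series diverges. One can still integrate it along the imaginary axis, as long as $z$ avoids
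\[
\mathcal{S}:=\bigcup_{\gamma\in\SL_2(\Z)}\gamma\left(i\R^+\right).
\]
Various integrals of meromorphic modular forms are studied in \cite{Au,McGady,WangZhang}. Bringmann and Kane \cite{BK} treated such an integral as a function of the pole. They obtained \emph{generalized $L$-functions} $L_z(s)$, defined for $z\in\HH\setminus\mathcal{S}$, from which $\Lambda(s)$ reappears as $z\to i\infty$.

Their construction uses the resolvent kernel, real-analytic Eisenstein series, polar harmonic Maass forms, and analytic continuation in a spectral parameter. To compute the limit, they cut the Mellin integral into four ranges and expand these in series of incomplete gamma and confluent hypergeometric functions. Bringmann, Kane, and Varadharajan \cite{BKV} later used the same splitting for the theta group. We prove the main theorem of \cite{BK}, for the same functions $L_z(s)$, without any of these tools.

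\begin{theorem}\label{thm:main}
For $s\in\C\setminus\{1\}$ and $z\in\HH\setminus\mathcal{S}$, the function $L_z(s)$ defined in \eqref{eqn:Ldef} has the following properties.
\begin{enumerate}[leftmargin=*, label=\rm(\arabic*)]
\item If $\gamma\in\SL_2(\Z)$, then $L_{\gamma z}(s)=L_z(s)$.
\item As a function of $z$, it is holomorphic, and hence harmonic, on $\HH\setminus\mathcal{S}$.
\item It satisfies $L_z(2-s)=-L_z(s)$.
\item If $1<\re(s)<2$ and $x\in\R\setminus\Z$, then, with $\Arg$ the principal argument,
\begin{multline*}
\lim_{y\to\infty}\left(L_{x+iy}(s)-\frac{2\pi i}{s}y^s-\frac{2\pi i}{s-2}y^{2-s}-2\Arg\left(1-e^{2\pi ix}\right)y^{s-1}\right)\\
=-\frac{24i}{(2\pi)^{s-1}}\Gamma(s)\zeta(s)\zeta(s-1).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remarks}
\ \begin{enumerate}[leftmargin=*, label=\rm(\arabic*)]
\item In \cite[Theorem 1.1 (4)]{BK}, the $\Arg$-term is printed with a plus sign. This is a slip in the last step there: the more general \cite[Theorem 4.3]{BK} gives the sign above. The printed statement only asserts existence, and it also follows from Theorem \ref{thm:main}, by taking the function $L_{-\overline z}(s)$. Indeed, the reflection $z\mapsto-\overline z$ fixes $i\R^+$, normalizes the action of $\SL_2(\Z)$, and preserves harmonicity, while $\Arg(1-e^{2\pi ix})$ is odd in $x$.
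\item With no extra work, the proof gives an expansion to every order for all $s$ away from the poles of $\Lambda$ (see Theorem \ref{thm:expansion}). This contains \cite[Theorem 4.3]{BK} and adds an error term.
\end{enumerate}
\end{remarks}

There are two simplifications. First, we take as the definition of $L_z(s)$ a rearrangement of the formula that Bringmann and Kane reach in \cite[Lemma 4.2]{BK}. Parts (1)--(3) can be read off from it. Second, we approximate the integrand uniformly on the whole path of integration, including the part that passes the pole (Lemma \ref{lem:approx}). What remains is the integral of $t^{s-1}$ against a translate of one fixed, exponentially decaying function, and Taylor's theorem evaluates it. This last step is the method that Sommerfeld \cite{Sommerfeld} used for Fermi--Dirac integrals (see also \cite[Section 4]{KWL}), which correspond to $x=\frac12$. No result of \cite{BK} is used in the proof.

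Section \ref{sec:prelim} lists the classical facts that we need and computes an elementary integral. Section \ref{sec:def} contains the definition of $L_z(s)$ and the proof of Theorem \ref{thm:main} (1)--(3), and Section \ref{sec:limit} contains the proof of part (4).

\section{Preliminaries}\label{sec:prelim}

Throughout, $z=x+iy$ and $\sigma:=\re(s)$.

\subsection{Modular forms}

The following facts can be found in \cite{Zagier}. The Eisenstein series $E_2(\tau):=1-24\sum_{m,n\geq1}me^{2\pi imn\tau}$ satisfies
\begin{equation}\label{eqn:E2}
E_2\left(\frac it\right)=-t^2E_2(it)+\frac{6t}{\pi}\qquad(t>0).
\end{equation}
The modular invariant $j$ is holomorphic on $\HH$, and $j(z)=j(\tau)$ if and only if $z$ and $\tau$ are $\SL_2(\Z)$-equivalent. Its Fourier expansion shows that, uniformly for $\im(\tau)\geq1$,
\begin{equation}\label{eqn:j}
j(\tau)=e^{-2\pi i\tau}+O(1),\qquad-\frac{j'(\tau)}{2\pi i}=e^{-2\pi i\tau}+O(1).
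\end{equation}
As in \cite{AKN,BK}, we consider the meromorphic modular form of weight two
\[
H_z(\tau):=-\frac1{2\pi i}\frac{j'(\tau)}{j(\tau)-j(z)}.
\]
Since $it$ and $\frac it$ are equivalent, we have
\begin{equation}\label{eqn:S}
\mathcal{S}=\{z\in\HH:j(z)=j(it)\text{ for some }t\geq1\}.
\end{equation}

\subsection{An elementary integral}

Let $x\in\R\setminus\Z$. For $a,b\geq0$, multiplying by $e^{\mp\pi ix}$ and taking imaginary parts gives
\begin{equation}\label{eqn:sine}
\left|a-be^{\pm2\pi ix}\right|\geq(a+b)|\sin(\pi x)|.
\end{equation}
For $u\in\R$, with $\mathbf{1}$ denoting an indicator function, put
\[
F_x(u):=\frac1{1-e^{-2\pi(u+ix)}},\qquad K_x(u):=\mathbf{1}_{u>0}-F_x(u).
\]
For $\ell\in\N$, the \emph{polylogarithm} $\Li_\ell(Z):=\sum_{n\geq1}Z^nn^{-\ell}$ converges if $|Z|\leq1$ and $Z\neq1$, and $\Li_1(Z)=-\Log(1-Z)$.

\begin{lemma}\label{lem:moments}
We have $K_x(u)=O_x(e^{-2\pi|u|})$ and, for $\ell\in\N$,
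\[
\int_{-\infty}^\infty K_x(u)\frac{(-u)^{\ell-1}}{(\ell-1)!}\,du=\frac{\Li_\ell\left(e^{2\pi ix}\right)+(-1)^\ell\Li_\ell\left(e^{-2\pi ix}\right)}{(2\pi)^\ell}.
\]
\end{lemma}

\begin{proof}
For $u>0$ we have the geometric series
\[
K_x(-u)=\sum_{n=1}^\infty e^{2\pi inx}e^{-2\pi nu},\qquad K_x(u)=-\sum_{n=1}^\infty e^{-2\pi inx}e^{-2\pi nu}.
\]
By \eqref{eqn:sine}, their partial sums are bounded by $2e^{-2\pi u}/|\sin(\pi x)|$. This proves the first claim and, by dominated convergence, lets us integrate termwise. The second claim then follows from $\int_0^\infty e^{-2\pi nu}u^{\ell-1}du=(\ell-1)!\,(2\pi n)^{-\ell}$.
\end{proof}

\section{Construction of $L_z(s)$ and the proof of Theorem \ref{thm:main} (1)--(3)}\label{sec:def}

\subsection{The $L$-function of $E_2$}

We need the classical integral representation of $\Lambda$.

\begin{lemma}\label{lem:Lambda}
For $s\in\C\setminus\{0,1,2\}$, we have
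\[
\Lambda(s)=\int_1^\infty\left(E_2(it)-1\right)\left(t^{s-1}-t^{1-s}\right)dt-\frac1s+\frac1{2-s}+\frac6{\pi(s-1)}.
\]
\end{lemma}

\begin{proof}
The integral is entire in $s$, so we may assume that $\sigma>2$. Termwise integration then gives $\Lambda(s)=\int_0^\infty(E_2(it)-1)t^{s-1}dt$. By \eqref{eqn:E2}, the substitution $t\mapsto\frac1t$ turns the part over $(0,1)$ into
\[
-\int_1^\infty\left(E_2(it)-1\right)t^{1-s}dt+\int_1^\infty\left(-1-t^2+\frac{6t}\pi\right)t^{-s-1}dt,
\]
and the last integral equals $-\frac1s+\frac1{2-s}+\frac6{\pi(s-1)}$.
\end{proof}

\subsection{The generalized $L$-functions}

For $z\in\HH\setminus\mathcal{S}$ and $s\in\C\setminus\{1\}$, define
\begin{equation}\label{eqn:Ldef}
L_z(s):=\frac{12i}{s-1}+2\pi i\int_1^\infty\left(E_2(it)-H_z(it)\right)\left(t^{s-1}-t^{1-s}\right)dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} \textnormal{(1)--(3)}]
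The set $\{j(it):t\geq1\}$ is closed because $j(it)\to\infty$, so $\HH\setminus\mathcal{S}$ is open by \eqref{eqn:S}. For $z$ in a compact subset of $\HH\setminus\mathcal{S}$, the values $j(z)$ are bounded and stay a positive distance away from this closed set. Hence \eqref{eqn:j} gives $H_z(it)=1+O(e^{-2\pi t})$, uniformly for such $z$ and $t\geq1$. Since also $E_2(it)=1+O(e^{-2\pi t})$, the integral in \eqref{eqn:Ldef} converges absolutely and locally uniformly in $z$. Its integrand is holomorphic in $z$, which proves (2). Part (1) holds because \eqref{eqn:Ldef} depends on $z$ only through $j(z)$. Part (3) holds because both of its terms change sign under $s\mapsto2-s$.
\end{proof}

\begin{remark}
Although the proof does not require it, we check that \eqref{eqn:Ldef} is the function of Bringmann and Kane. Let $G_w(z,\tau)$ be the resolvent kernel for $\SL_2(\Z)$ and $\mathcal{G}_w:=\frac{\partial}{\partial\tau}G_w$. With the splitting point $t_0=1$, the function defined in \cite[Section 3.2]{BK} is
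\begin{equation}\label{eqn:BKdef}
\int_0^1\left(\mathcal{G}_1(z,it)-\frac{6i}t\right)t^{s-1}dt+\int_1^\infty\left(\mathcal{G}_1(z,it)+\frac{6i}t\right)t^{s-1}dt+\frac{12i}{s-1}.
\end{equation}
By \cite[Proposition 5.1]{GZ} and Kronecker's limit formula, the Laurent expansion of $G_w$ at $w=1$ is
\[
G_w(z,\tau)=-\frac{12}{w-1}+\log\left(\im(\tau)^{12}\left|\Delta(\tau)\left(j(\tau)-j(z)\right)\right|^2\right)+c(z)+O(w-1),
\]
where $\Delta$ is the discriminant function and $c(z)$ does not depend on $\tau$. As $\Delta'=2\pi iE_2\Delta$, we get
\[
\mathcal{G}_1(z,it)+\frac{6i}t=2\pi i\left(E_2(it)-H_z(it)\right).
\]
Moreover, $\mathcal{G}_1(z,\frac it)=-t^2\mathcal{G}_1(z,it)$. Substituting $t\mapsto\frac1t$ in the first integral of \eqref{eqn:BKdef} therefore gives \eqref{eqn:Ldef}.
\end{remark}

\section{Expansion at the cusp and the proof of Theorem \ref{thm:main} (4)}\label{sec:limit}

Fix $x\in\R\setminus\Z$. Up to an exponentially small error, $H_z(it)$ depends on $t$ and $y$ only through $t-y$.

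\begin{lemma}\label{lem:approx}
If $y$ is sufficiently large in terms of $x$, then $z\notin\mathcal{S}$ and, uniformly for $t\geq1$,
\[
H_z(it)=F_x(t-y)+O_x\left(e^{-\pi(t+y)}\right).
\]
\end{lemma}

\begin{proof}
Put $A:=e^{2\pi t}$ and $B:=e^{2\pi t}-e^{-2\pi iz}$, so that $\frac AB=F_x(t-y)$. By \eqref{eqn:sine},
\[
|B|\geq\left(e^{2\pi t}+e^{2\pi y}\right)|\sin(\pi x)|,
\]
and thus $\frac AB=O_x(1)$ and $\frac1B=O_x(e^{-\pi(t+y)})$. By \eqref{eqn:j}, we have $j(it)-j(z)=B+O(1)$. For large $y$, this has absolute value at least $\frac12|B|$ for all $t\geq1$. Hence $z\notin\mathcal{S}$ by \eqref{eqn:S}, and
\[
H_z(it)=\frac{A+O(1)}{B+O(1)}=\frac AB+O_x\left(\frac1{|B|}\right).\qedhere
\]
\end{proof}

With $(a)_n:=a(a+1)\cdots(a+n-1)$ and $(a)_0:=1$, set
\[
C_{0,s}(x):=\frac{2\pi i}s,\qquad C_{\ell,s}(x):=2\pi i\frac{(1-s)_{\ell-1}}{(2\pi)^\ell}\left(\Li_\ell\left(e^{2\pi ix}\right)+(-1)^\ell\Li_\ell\left(e^{-2\pi ix}\right)\right)\quad(\ell\in\N).
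\]
These are the coefficients that appear in \cite[Theorem 4.3]{BK}.

\begin{theorem}\label{thm:expansion}
Let $s\in\C\setminus\{0,1,2\}$ and $N\in\N_0$. As $y\to\infty$, we have
\[
L_{x+iy}(s)=2\pi i\Lambda(s)+\sum_{\ell=0}^N\left(C_{\ell,s}(x)y^{s-\ell}-C_{\ell,2-s}(x)y^{2-s-\ell}\right)+O_{x,s,N}\left(y^{|\sigma-1|-N}\right).
\]
\end{theorem}

\begin{proof}
Implied constants may depend on $x$, $s$, and $N$. By \eqref{eqn:Ldef} and Lemma \ref{lem:Lambda},
\[
L_z(s)=2\pi i\left(\Lambda(s)+M_z(s)-M_z(2-s)\right),\qquad M_z(s):=\frac1s+\int_1^\infty\left(1-H_z(it)\right)t^{s-1}dt.
\]
It is therefore enough to show that, for every $s\neq0$,
\begin{equation}\label{eqn:M}
2\pi iM_z(s)=\sum_{\ell=0}^NC_{\ell,s}(x)y^{s-\ell}+O\left(y^{\sigma-N-1}\right).
\end{equation}
Subtracting $\frac{y^s}s=\frac1s+\int_1^yt^{s-1}dt$ from $M_z(s)$ and applying Lemma \ref{lem:approx} with $t=y+u$, we find
\begin{equation}\label{eqn:MK}
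M_z(s)-\frac{y^s}s=\int_1^\infty\left(\mathbf{1}_{t>y}-H_z(it)\right)t^{s-1}dt=\int_{1-y}^\infty K_x(u)(y+u)^{s-1}du+O\left(e^{-\pi y}\right).
\end{equation}
Here $y\geq1$ and $y+u\geq1$. So for every $\xi$ between $y$ and $y+u$, both $\frac\xi y$ and $\frac y\xi$ are at most $1+|u|$. Taylor's theorem thus gives, on the whole range of integration,
\[
(y+u)^{s-1}=\sum_{\ell=1}^N(1-s)_{\ell-1}\frac{(-u)^{\ell-1}}{(\ell-1)!}y^{s-\ell}+O\left(y^{\sigma-N-1}(1+|u|)^{N+|\sigma-N-1|}\right).
\]
Insert this into \eqref{eqn:MK}. Since $K_x(u)=O(e^{-2\pi|u|})$, the remainder contributes $O(y^{\sigma-N-1})$, and the integrals of the other terms may be extended to all of $\R$ at a cost of $O(e^{-\pi y})$. Lemma \ref{lem:moments} evaluates these integrals, and \eqref{eqn:M} follows.
\end{proof}

Taking $N$ large and discarding the terms that tend to zero gives \cite[Theorem 4.3]{BK}. For the main theorem, $N=1$ suffices.

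\begin{proof}[Proof of Theorem \ref{thm:main} \textnormal{(4)}]
Let $1<\sigma<2$ and take $N=1$ in Theorem \ref{thm:expansion}. The error $O(y^{\sigma-2})$ and the term $C_{1,2-s}(x)y^{1-s}$ tend to zero. The coefficients of $y^s$, $y^{2-s}$, and $y^{s-1}$ are, respectively, $\frac{2\pi i}s$, $\frac{2\pi i}{s-2}$, and
\[
C_{1,s}(x)=i\left(\Log\left(1-e^{-2\pi ix}\right)-\Log\left(1-e^{2\pi ix}\right)\right)=2\Arg\left(1-e^{2\pi ix}\right).
\]
The limit is therefore $2\pi i\Lambda(s)=-\frac{24i}{(2\pi)^{s-1}}\Gamma(s)\zeta(s)\zeta(s-1)$.
\end{proof}

\end{document}
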